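\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\fr}{\mathrm{free}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Decay Thresholds for the Edge Universality\\ of Correlated Gaussian Matrices}
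\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian matrices that contain a GOE component and whose correlations decay as a power law of order $d$. Edge universality was known for $d>2$, where the correlations are summable. We prove it for every $d>1$, provided that the solution of the self-consistent equation is bounded at the edge. This fails at $d=1$. For a covariance profile with a Lipschitz symbol we show that boundedness is automatic when $d\geq2$. For every $d<2$ we construct a translation invariant ensemble that is not universal under any normalization.
\end{abstract}

\tableofcontents

\section{Introduction}

The Wigner-Dyson-Mehta conjecture predicts that, on the scale of the eigenvalue spacing, a large mean-field random matrix cannot be told apart from the Gaussian ensemble of its symmetry class. At the ends of the spectrum the prediction is the Tracy-Widom law. It was confirmed for Wigner matrices in \cite{Sos,TV,EYY}, and for deformed Wigner matrices in \cite{LS15}.

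Suppose now that two entries of $\sqrt N H$ at distance $r$ have covariance $O(r^{-d})$. Adhikari and Che \cite{AC} proved universality of the gaps between the extreme eigenvalues for Gaussian matrices with $d>2$, a Lipschitz profile and a GOE component. Alt, Erd\H{o}s, Kr\"uger and Schr\"oder \cite{AEKS}, building on \cite{EKS}, treated non-Gaussian entries, general means and internal edges, assuming that the solution of the self-consistent equation is bounded; see also \cite{EHR}. In all of these works the covariances are summable over the two-dimensional index set, up to a factor $N^{o(1)}$. Banerjee, Mukherjee and Pal \cite{BMP} record the belief that $d>2$ is the optimal range. For non-summable correlations, \cite{BBvH,BMP} locate the top eigenvalue, but not to the precision $N^{-2/3}$ of its fluctuations.

In this paper we find the exact range of $d$ for centered Gaussian matrices with a GOE component. There are two answers.
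\begin{itemize}
\item Under the boundedness assumption of \cite{AEKS}, and with no profile at all, the Tracy-Widom law holds for all ensembles if and only if $d>1$.
\item Without that assumption, for profiles with a Lipschitz symbol as in \cite{AC}, it holds for all ensembles if and only if $d\geq2$.
\end{itemize}
If only the individual coefficients of the profile are Lipschitz, the second threshold becomes $d\geq 3$, and this is also sharp.

We do not prove a local law for $H$. We write $H=Y+\sqrt t X$ with $X$ a GOE matrix, and proceed in three steps.
\begin{enumerate}
\item Show that smooth linear statistics of $Y$ are within $O(1)$ of their free values.
\item Show that the edge of $H$ is determined by the Stieltjes transform of $Y$ at a point macroscopically far from the spectrum of $Y$.
\item Condition on $Y$ and apply the known edge universality of the deformed GOE.
\end{enumerate}
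Conditioning on $Y$ is the last step of \cite{AC}, where $t$ is small and \cite{LY} is used. We keep $t$ of order one, the regime of \cite{LS15,CP}.

Step 1 follows the scheme of Haagerup and Thorbj{\o}rnsen \cite{HT}. The error in the loop equation is a crossing, in the sense of \cite{Tro,BBvH}. The operator norm bound of \cite{BBvH} makes it only $O(N^{1-d})$. We observe that its normalized trace norm is $O(1/N)$ as soon as the correlations are \emph{square} summable, that is, for $d>1$. Step 2 rests on Lehner's formula \cite{Leh} and on a smoothing property of the self-energy operator. To prove boundedness we use the divergent integral argument of Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}, after a critical estimate in the Wiener algebra. Our counterexamples below $d=2$ and $d=3$ force the top eigenvector to concentrate on a few modes. Related effects appear in \cite{LS16} and in the blow-up examples of \cite{AEK}.

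Section 2 states the results and analyzes the self-consistent equation. Section 3 carries out Step 1, and Section 4 carries out Steps 2 and 3. Section 5 contains the counterexamples, with one lemma deferred to the appendix.

\section{The self-consistent equation}

\subsection{The Model and Assumptions}

Indices lie in $\bZ/N\bZ$, and $|i|$ is the distance from $i$ to $0$. Let $H=(h_{ij})$ be a real symmetric centered Gaussian matrix with eigenvalues $\lambda_1\geq\dots\geq\lambda_N$. Let $X$ be a GOE matrix, $\bE x_{ij}^2=(1+\delta_{ij})/N$, with eigenvalues $\hat\lambda_1\geq\dots\geq\hat\lambda_N$. Put
\[
\xi_{ijkl}=N\,\bE h_{ij}h_{kl},\qquad \omega(p,q)=(1+|p|+|q|)^{-d},\qquad S(R)=\bE HRH .
\]
We write $\av R=N^{-1}\Tr R$ and $\|R\|_{\hs}=\av{R^*R}^{1/2}$. The operator, trace and Frobenius norms are $\|R\|$, $\|R\|_{S_1}$ and $\|R\|_{S_2}$. Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, do not depend on $N$, which is always large.

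For $\Im z>0$ the self-consistent equation
\begin{equation}\label{mde}
Z^{-1}+S(Z)=z
\end{equation}
has a unique solution $Z(z)$ with $\Im Z\prec0$; the matrix $M$ of \cite{AC,AEKS} is $-Z$. We have $\av{Z(z)}=\int(z-y)^{-1}\nu(\mathrm dy)$ for a symmetric probability measure $\nu$. Let $E=E_N$ be the right end of its support. The function $Z$ extends analytically to $\bC\setminus[-E,E]$.

Our assumptions are drawn from the following list, in which $\mathsf c_1,t>0$ are constants.
\begin{description}
\item[(A1) Decay.] $|\xi_{ijkl}|\leq\mathsf c_1[\omega(i-k,j-l)+\omega(i-l,j-k)]$.
\item[(A2) GOE component.] $H=Y+\sqrt t X$, with $Y$ centered Gaussian and independent of $X$.
\item[(A3) Bounded edge.] $\sup_{\delta>0}\limsup_{N\to\infty}\|Z(E+\delta)\|<\infty$.
\item[(A4) Profile.] There is $\phi:\bT^2\times\bZ^2\to\bR$, $\mathsf c_1$-Lipschitz in the variables in $\bT^2$, with $|\phi(s,s',p,q)|\leq\mathsf c_1\omega(p,q)$, such that for $|p|,|q|\leq N/2$
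\[
|\xi_{i,j,i+p,j+q}-\phi(i/N,j/N,p,q)|\leq\mathsf c_1\big[N^{-1/2}+\omega(i-j-q,j-i-p)\big].
\]
\item[(A5) Lipschitz symbol.] The function $\varphi(s,s',u,u')=\sum_{p,q}\phi(s,s',p,q)e^{2\pi i(pu-qu')}$ is $\mathsf c_1$-Lipschitz in $s$, in the sense that $\|\varphi(s_1,s',\cdot)-\varphi(s_2,s',\cdot)\|_{L^\infty(\bT^2)}\leq\mathsf c_1|s_1-s_2|$.
\end{description}
Assumptions (A1) and (A2) are those of \cite{AC}. Assumption (A4) is a relaxed form of their profile condition; its last term accounts for the symmetry of $H$. Assumption (A3) follows from Assumption (G) of \cite{AEKS} at the right edge. It holds, for instance, whenever $\bE H^2=I$, since $Z$ is then a scalar and $E=2$.

\begin{theorem}\label{main}
Assume (A1) with $d>1$, (A2) and (A3). There are deterministic $\gamma_N\sim1$ with the following property. For each $k$ there is $c>0$ such that, for every bounded $O\in C^1(\bR^k)$ with bounded gradient and all large $N$,
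\begin{equation}\label{univ}
\Big|\bE\, O\Big(\big(\gamma_NN^{2/3}(\lambda_i-E)\big)_{i\leq k}\Big)-\bE\, O\Big(\big(N^{2/3}(\hat\lambda_i-2)\big)_{i\leq k}\Big)\Big|\leq N^{-c}.
\end{equation}
\end{theorem}

\begin{theorem}\label{auto}
Assume (A1), (A2) and (A4). Assume also that either (i) $d\geq2$ and (A5) holds, or (ii) $d\geq3$. Then (A3) holds, and \eqref{univ} is valid with $\gamma_N$ replaced by a constant $\gamma>0$.
\end{theorem}

Taking for $O$ a function of the differences gives the universality of the gaps. The smallest eigenvalues are covered too, because $H$ and $-H$ have the same law.

For the GOE the ratio $(\hat\lambda_1-\hat\lambda_2)/(\hat\lambda_2-\hat\lambda_3)$ is tight, since the limiting edge process is simple \cite{RRV}. The next theorem therefore rules out universality under every centering and scaling.

\begin{theorem}\label{sharp}
In each of the following cases there is an ensemble satisfying (A1), (A2) and (A4) for which $(\lambda_1-\lambda_2)/(\lambda_2-\lambda_3)$ is not tight.
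\begin{enumerate}[(a)]
\item $d=1$, with (A3) and (A5) also satisfied.
\item Any $d<2$, with translation invariant covariances and $\phi$ independent of $(s,s')$, so that (A5) is satisfied.
\item Any $d<3$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite[Section 2.3 of the arXiv version]{AC} uses that $\varphi$ is Lipschitz in all its variables, and attributes this to the decay. By Theorems \ref{auto}(i) and \ref{sharp}(c), it does not follow from the decay when $d<3$. We have therefore listed as (A5) the part of it that we need. We do not claim that (A3) is necessary for each individual ensemble, and we do not identify the limit laws in Theorem \ref{sharp}.
\end{remark}

\subsection{The free model}

Write $H=\sum_a\mathsf g_aA_a$, with independent standard Gaussians $\mathsf g_a$ and real symmetric $A_a$. Let $H_\fr=\sum_aA_a\otimes s_a$, where $(s_a)$ is a free semicircular family with trace $\tau$. We use two known facts.

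First, for a matrix $\Lambda$ with $\Im\Lambda\succ0$, the only solution of $Z^{-1}+S(Z)=\Lambda$ with $\Im Z\prec0$ is \cite{HT,HRS}
\begin{equation}\label{free}
Z(\Lambda)=(\mathrm{id}\otimes\tau)\big[(\Lambda\otimes1-H_\fr)^{-1}\big].
\end{equation}
Second, Lehner's formula (\cite{Leh}; see also \cite[Section 2.1]{BBvH}) states that
\begin{equation}\label{lehner}
E=\|H_\fr\|=\inf_{R\succ0}\lambda_{\max}\big(R^{-1}+S(R)\big).
\end{equation}
In particular $E\leq2\|S(I)\|^{1/2}$ and $\|Z(z)\|\leq1/\mathrm{dist}(z,[-E,E])$. For real $x>E$ the matrix $Z=Z(x)$ is decreasing in $x$ and satisfies $Z\succeq1/x$. The matrix $B=-Z'(x)\succeq0$ satisfies
\begin{equation}\label{Beq}
B=Z^2+ZS(B)Z .
\end{equation}
Under (A2) we denote by $S_0,Z_0,\nu_0,E_0$ the objects associated with $Y$. Then
\begin{equation}\label{split}
S(R)=S_0(R)+t\av R+tN^{-1}R^{\top}.
\end{equation}

\begin{lemma}\label{comp}
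Let $x>E$. If $R\succ0$ and $R^{-1}+S(R)\preceq x$, then $Z(x)\preceq R$. Under (A2) we also have $\av{Z(x)^2}\leq1/t$.
\end{lemma}
\begin{proof}
The map $\mathcal F=ZS(\cdot)Z$ preserves positivity. By \eqref{Beq}, $B\succ0$ and $\mathcal F(B)\prec B$. So $(1-\mathcal F)^{-1}=\sum_n\mathcal F^n$ converges and preserves positivity. With $Q=R-Z$ we have
\begin{equation}\label{inv}
R^{-1}=Z^{-1}-Z^{-1}QZ^{-1}+Z^{-1}QR^{-1}QZ^{-1}.
\end{equation}
The hypothesis thus gives $S(Q)\preceq Z^{-1}QZ^{-1}$, that is, $(1-\mathcal F)Q\succeq0$. Hence $Q\succeq0$. For the last claim, \eqref{Beq} and \eqref{split} give $B\succeq t\av BZ^2$, and we take the trace.
\end{proof}

\subsection{Off-diagonal decay of the solution}\label{sec:decay}

Assumption (A1) becomes weaker as $d$ decreases. In this subsection and in Section 3 we assume it with $1<d<3/2$, which is no loss for Theorem \ref{main}. Put $\alpha=d/2$ and
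\[
\mu_p(R)^2=\frac1N\sum_i|R_{i,i+p}|^2,\qquad \|R\|_\w=\sum_p\mu_p(R),\qquad \|R\|_\alpha^2=\sum_p(1+|p|)^{2\alpha}\mu_p(R)^2 .
\]
Let $\|R\|_*=\|R\|+\|R\|_\alpha$.

\begin{lemma}\label{smooth}
For all matrices $R,R'$ and all $L\geq1$,
\begin{gather}
\|RR'\|_*\lesssim\|R\|_*\|R'\|_*,\qquad\|R^{-1}\|_*\lesssim\|R^{-1}\|^2\|R\|_*,\label{alg}\\
\|S(R)\|_*\lesssim\|R\|_\w\lesssim L^{1/2}\|R\|_{\hs}+L^{-(d-1)/2}\|R\|_* .\label{sm}
\end{gather}
\end{lemma}
\begin{proof}
Let $U=\diag(e^{2\pi ij/N})$ and $\Delta_nR=U^nRU^{-n}-R$. Then $\|\Delta_nR\|_\hs^2=\sum_p|e^{2\pi inp/N}-1|^2\mu_p^2$. Since $0<\alpha<1$,
\[
\|R\|_\alpha^2\sim\|R\|_\hs^2+\sum_{n=1}^N N^{2\alpha}n^{-1-2\alpha}\|\Delta_nR\|_\hs^2 .
\]
Now \eqref{alg} follows from $\|\Delta_n(RR')\|_\hs\leq\|R\|\|\Delta_nR'\|_\hs+\|\Delta_nR\|_\hs\|R'\|$ and $\|\Delta_n(R^{-1})\|_\hs\leq\|R^{-1}\|^2\|\Delta_nR\|_\hs$.

We have $S(R)_{ij}=N^{-1}\sum_{k,l}\xi_{iklj}R_{kl}$. The sum of $|\xi_{iklj}|$ over $i$ alone, or over $j$ alone, is bounded. So Schur's test gives $\|S(R)\|\lesssim N^{-1}\sum_{k,l}|R_{kl}|\leq\|R\|_\w$. Next,
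\[
|\xi_{i,k,k+q,i+p}|\lesssim\omega(p,q)+\omega(i-k-q,k-i-p),
\]
and the sum of the last term over $i-k$ is $O((1+|p+q|)^{1-d})$. Therefore
\[
\mu_p(S(R))\lesssim\sum_q\big[(1+|p|)^{-d}+N^{-1}(1+|p+q|)^{1-d}\big]\mu_q(R).
\]
For fixed $q$, take the $\ell^2$ norm in $p$ with weight $(1+|p|)^\alpha$. The first term in the bracket contributes $O(1)$, and the second contributes $O(N^{\alpha-1}N^{3/2-d})=O(1)$. Hence $\|S(R)\|_\alpha\lesssim\|R\|_\w$. The last inequality in \eqref{sm} is Cauchy-Schwarz, applied separately to $|p|\leq L$ and $|p|>L$.
\end{proof}

\begin{proposition}\label{decay}
Let $K\geq2$, $|z|\leq K$ and $\|Z(z)\|\leq K$. Then $\|Z(z)\|_*\leq K^C$. If moreover $z=x>E$, then $\|B\|\leq C_K\av B$.
\end{proposition}
\begin{proof}
By \eqref{mde} and Lemma \ref{smooth}, $\|Z\|_*\lesssim K^2(K+L^{1/2}K+L^{-(d-1)/2}\|Z\|_*)$. Take for $L$ a large power of $K$ and absorb the last term. The same argument applied to \eqref{Beq} gives $\|B\|_*\leq C_K(1+\|B\|_\hs)$. Since $B\succeq Z^2\succeq K^{-2}$, we get $\|B\|^2\leq C_K\|B\|_\hs^2\leq C_K\|B\|\av B$.
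\end{proof}

\subsection{The limiting equation and its boundedness}\label{sec:limit}

In this subsection we assume (A1) and (A4) with $d\geq2$. For $h\in C(\bT^2)$ let $\hat h(s,p)=\int h(s,u)e^{-2\pi ipu}\dd u$. Define $\Psi h$ by
\begin{equation}\label{Psi}
\widehat{\Psi h}(s,p)=\sum_q\int\phi(s,s',p,q)\hat h(s',q)\dd s' .
\end{equation}
This is the integral operator with kernel $\varphi$. By Cauchy-Schwarz, \eqref{Psi} is $O((1+|p|)^{-3/2}\|h\|_\infty)$, so $\Psi$ is bounded on $C(\bT^2)$.

Let $\mathcal B$ be the Banach algebra with norm $\|h\|_{\mathcal B}=\sum_p(1+|p|)^{1/4}\|\hat h(\cdot,p)\|_{C^{1/4}}$. Let $T$ be the shift, $T_{ij}=\delta_{i+1,j}$. In the manner of \cite{AC}, we discretize $h$ by
\[
\Op(h)=\sum_{p\in\bZ}\diag\big(\hat h(i/N,p)\big)T^p .
\]

\begin{lemma}\label{large}
For $|z|\geq C$ the equation $g(z-\Psi g)=1$ has a solution $g_z\in\mathcal B$, analytic in $z$, such that
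$\|Z(z)-\Op(g_z)\|+|\av{Z(z)}-\iint g_z|\lesssim N^{-1/4}$.
\end{lemma}
\begin{proof}
By interpolation, $\phi(\cdot,\cdot,p,q)$ has $C^{1/4}$ norm $O((1+|p|)^{-3/2})$. So $\Psi$ is bounded on $\mathcal B$. For $h,h'$ in the unit ball of $\mathcal B$ we claim that
\[
\Op(h)\Op(h')-\Op(hh'),\qquad S(\Op(h))-\Op(\Psi h),\qquad \av{\Op(h)}-\textstyle\iint h
\]
are $O(N^{-1/4})$ in norm. The first bound follows from $|\hat h'(s+p/N,q)-\hat h'(s,q)|\leq(|p|/N)^{1/4}\|\hat h'(\cdot,q)\|_{C^{1/4}}$, and the third is a Riemann sum.

For the second, modes with $|p|$ or $|q|$ at least $N/2$ contribute $O(N^{-1/4})$ and can be dropped. Then
\[
S(\Op(h))_{i,i+p}=N^{-1}\sum_{k,q}\xi_{i,k,i+p,k+q}\,\hat h(k/N,q).
\]
Replace $\xi$ by $\phi$. By (A1), (A4) and Schur's test, the cost is at most a constant times
\[
\sum_p\min\big(N^{-1/2},(1+|p|)^{-2}\big)+N^{-1}\sum_{|p|,|q|\leq N/2}\omega(p,q)\lesssim N^{-1/4}.
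\]
What remains is a Riemann sum for \eqref{Psi}, with error $O(N^{-1/4}(1+|p|)^{-3/2})$. This proves the claim.

For large $|z|$ the contraction principle gives $g_z$ with $\|g_z\|_{\mathcal B}\leq2/|z|$. By the claim, $R=\Op(g_z)$ satisfies $z(R-Z)=S(R)R-S(Z)Z+O(N^{-1/4})$. Since $\|S(Q)\|\leq\|S(I)\|\|Q\|$ for all $Q$, and $\|R\|+\|Z\|\lesssim1/|z|$, the lemma follows.
\end{proof}

\begin{lemma}\label{cont}
Assume also (A2), and let $E_*=\liminf E_N$. Then $g_z$ extends to an analytic $C(\bT^2)$-valued solution of $g(z-\Psi g)=1$ on $\bC\setminus[-E_*,E_*]$. For $x>E_*$ the function $g_x$ decreases in $x$, with $g_x\geq1/x$ and $\iint g_x^2\leq1/t$. If $\sup_{x>E_*}\|g_x\|_\infty<\infty$, then (A3) holds.
\end{lemma}
\begin{proof}
Fix a subsequence along which $E_N\to E'\geq E_*$. Let $\mathcal Q$ be the $C^*$-algebra of bounded sequences of $N\times N$ matrices along it, modulo sequences tending to zero. Its norm is the $\limsup$ of the norms. The classes of $U$ and $T$ are commuting unitaries. They define a $*$-homomorphism $\iota:C(\bT^2)\to\mathcal Q$, equal to the class of $\Op(h)$ for $h\in\mathcal B$. The normalized traces of $\iota(h)$ converge to $\iint h$. So $\iota$ is injective, and hence isometric and an order isomorphism onto its closed range.

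The class of $Z(z)$ is analytic on $\bC\setminus[-E',E']$, and by Lemma \ref{large} it equals $\iota(g_z)$ for large $|z|$. By the identity theorem it lies in the range of $\iota$ on the whole domain. Choosing $E'=E_*$ defines the extension, and the equation persists by analyticity. The properties of $g_x$ are inherited from $Z(x)$ and Lemma \ref{comp}. Along any subsequence as above, $\limsup\|Z(E_N+\delta)\|\leq\|g_{E'+\delta/2}\|_\infty$. This gives the last claim.
\end{proof}

\begin{proposition}\label{bounded}
Under the assumptions of Theorem \ref{auto}, $\sup_{x>E_*}\|g_x\|_\infty<\infty$.
\end{proposition}
\begin{proof}
Let $E_*<x\leq E_*+1$, $g=g_x$ and $f=1/g=x-\Psi g$. No constant below depends on $x$. Put
\[
a_q=\int|\hat g(s,q)|\dd s,\qquad n(s)=\int g(s,u)^2\dd u,\qquad W(s)=\sum_q|\hat g(s,q)|,\qquad A=\int W=\sum_qa_q .
\]
Then $\sum a_q^2\leq\int n\leq1/t$, while $n(s)\gtrsim1$ and $A\gtrsim1$. For $p\neq0$, \eqref{Psi} gives
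\begin{equation}\label{fhat}
|\hat f(s,p)|\lesssim\sum_q(|p|+|q|)^{-d}a_q\leq A|p|^{-d}.
\end{equation}
We first show that $A\lesssim1$, using only $d\geq2$. For this we fix $s$ and bound $W=W(s)$ in two ways. Primes denote derivatives in $u$.

By \eqref{fhat} and Hilbert's inequality, $\|f'\|_2\lesssim1$. So $f$ is uniformly H\"older continuous in $u$ with exponent $1/2$, and
\[
n\geq\int_0^{1/2}(\min_uf+C\sqrt v)^{-2}\dd v\geq c\log(1/\min_uf)-C .
\]
Thus $\max_ug\leq e^{Cn}$. Since $g'=-g^2f'$, we obtain the first bound,
\begin{equation}\label{W1}
W\lesssim\|g\|_2+\|g'\|_2\lesssim e^{Cn}.
\end{equation}
In particular $A$ is finite.

For the second bound we use Parseval's identity, \eqref{fhat}, and the fact that the Wiener norm is submultiplicative:
\[
\|g'\|_2^2=-\frac13\int f'\,(g^3)'\dd u\lesssim\sum_pp^2|\hat f(s,p)|\,|\widehat{g^3}(s,p)|\lesssim AW^3 .
\]
Carlson's inequality $W^4\lesssim\|g\|_2^2(\|g\|_2^2+\|g'\|_2^2)$ now gives $W^4\lesssim n^2+nAW^3$. As $W\geq\sqrt n$, it follows that
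\begin{equation}\label{W2}
W\lesssim\sqrt n+nA\lesssim nA .
\end{equation}
As $x\downarrow E_*$, $n(s)$ increases to an integrable function $n_*(s)$. Using \eqref{W1} where $n_*\leq K$ and \eqref{W2} elsewhere, we get
\[
A\leq Ce^{CK}+CA\int_{\{n_*>K\}}n_*(s)\dd s .
\]
For large $K$ the last term is at most $A/2$. Hence $A\lesssim1$.

Let $f$ attain its minimum $f_0$ at $(s_0,u_0)$. Since $f>0$, \eqref{fhat} gives
\[
f(s_0,u_0+u)\leq f(s_0,u_0+u)+f(s_0,u_0-u)\leq2f_0+C\sum_{p\geq1}p^{-d}\min(1,p^2u^2).
\]
In case (i) the sum is $O(|u|)$, and (A5) shows that $f$ is uniformly Lipschitz in $s$. In case (ii) the sum is $O(u^2\log(1/|u|))$. Moreover each $\hat f(\cdot,p)$ is $\mathsf c_1A$-Lipschitz, so a shift of the first variable by $s$ changes $f$ by at most $C\sum_p\min(|s|,(1+|p|)^{-3})\lesssim|s|^{2/3}$. Therefore $1/t\geq\iint f^{-2}$ is at least
\[
\iint_{[0,1/2]^2}\frac{\mathrm ds\dd u}{(2f_0+Cs+Cu)^2}\qquad\text{or}\qquad\iint_{[0,1/2]^2}\frac{\mathrm ds\dd u}{(2f_0+Cs^{2/3}+Cu^2\log(1/u))^2},
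\]
respectively. Both integrals diverge at $f_0=0$, the second like $\int_0u^{-1}(\log(1/u))^{-1/2}\dd u$. By monotone convergence, $f_0\gtrsim1$.
\end{proof}

\section{The Global Law for Correlated Gaussian Ensembles}

This section uses only (A1), with $1<d<3/2$. It will be applied to $Y$.

\subsection{Error estimate}

Let $\Sigma=(\bE h_{ij}h_{kl})$ be the $N^2\times N^2$ covariance matrix. It has the same nonzero eigenvalues as $(\Tr A_aA_b)_{a,b}$. By Schur's test, \eqref{sm} and direct summation,
\begin{equation}\label{params}
v^2:=\|\Sigma\|\lesssim N^{1-d},\qquad\sigma^2:=\|S(I)\|\lesssim1,\qquad\|\Sigma\|_{S_2}^2\lesssim\sum_{p,q}\omega(p,q)^2\lesssim1 .
\end{equation}
The first bound in the next lemma is that of \cite[Section 1.4]{BBvH}. The second is the one that lets us reach $d>1$.

\begin{lemma}\label{cross}
Let $R_1,R_2,R_3$ have norm at most $1$, and let $\mathcal C=\sum_{a,b}A_aR_1A_bR_2A_aR_3A_b$. Then
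\[
\|\mathcal C\|\leq v^2\sigma^2,\qquad\|\mathcal C\|_{S_1}\leq\|\Sigma\|_{S_2}^2,\qquad\sum_{a,b}|\Tr A_aR_1A_bR_2|^2\leq\|\Sigma\|_{S_2}^2 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal T=\sum_aA_a\otimes A_a$ and $Q=\sum_{a,b}\Tr(A_aA_b)A_aA_b$. For a vector $x$ and an orthonormal basis $(e_j)$,
\[
\sum_j\|\mathcal T(x\otimes e_j)\|^2=x^*Qx\leq v^2\sum_a\|A_ax\|^2\leq v^2\sigma^2\|x\|^2 .
\]
Inserting $\sum_je_je_j^*$ after $R_2$ gives
\[
x^*\mathcal Cy=\sum_j\big(\mathcal T(x\otimes e_j)\big)^*(R_1\otimes R_3)\,\mathcal T(R_2e_j\otimes y).
\]
By Cauchy-Schwarz, $|x^*\mathcal Cy|^2\leq(x^*Qx)(y^*Qy)$. This proves the first bound. Summing over the singular vectors of $\mathcal C$ gives $\|\mathcal C\|_{S_1}\leq\Tr Q=\|\Sigma\|_{S_2}^2$.

Finally, let $\mathcal A$ map the $a$-th coordinate vector to $A_a$, and let $\mathcal R(P)=R_1PR_2$. By H\"older's inequality for Schatten norms, the last sum is $\|\mathcal A^*\mathcal R\mathcal A\|_{S_2}^2\leq\|\mathcal A\|_{S_4}^4=\|\Sigma\|_{S_2}^2$.
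\end{proof}

\subsection{The loop equation and the global law}

\begin{theorem}\label{global}
There is an integer $p$ such that, for every smooth $\psi$ supported in a fixed bounded interval,
\[
\bE\Big|\Tr\psi(H)-N\int\psi\dd\nu\Big|\lesssim\|\psi\|_{C^p}.
\]
\end{theorem}
\begin{proof}
Let $z$ range over a bounded subset of the upper half plane. Put $\eta=\Im z$, $G=(z-H)^{-1}$ and $\bar G=\bE G$.

\emph{The mean.} Gaussian integration by parts in $zG=I+HG$ gives the loop equation
\[
(z-S(\bar G))\bar G=I+\mathcal E,\qquad\mathcal E=\bE\,S(G-\bar G)(G-\bar G).
\]
Let $G_r$ be the resolvent of $rH+\sqrt{1-r^2}H'$, where $H'$ is an independent copy of $H$. By the Gaussian covariance identity,
\[
\mathcal E=\int_0^1\bE\sum_{a,b}A_aGA_bGA_aG_rA_bG_r\dd r .
\]
Lemma \ref{cross} and \eqref{params} yield $\|\mathcal E\|\lesssim N^{1-d}\eta^{-4}$ and $\|\mathcal E\|_{S_1}\lesssim\eta^{-4}$.

Operator convexity of the inverse gives $-\Im\bar G\succeq\eta/(|z|^2+\sigma^2)$, so $\|\bar G^{-1}\|\lesssim\eta^{-1}$. The loop equation reads $\bar G^{-1}+S(\bar G)=\Lambda$, with $\Lambda=z-\mathcal E\bar G^{-1}$. If $\eta^6\geq CN^{1-d}$, then $\Im\Lambda\succeq\eta/2$, and so $\bar G=Z(\Lambda)$ by \eqref{free}. The map $\mathrm{id}\otimes\tau$ is a contraction in trace norm. Hence the resolvent identity for $H_\fr$ gives
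\[
\|\bar G-Z(z)\|_{S_1}\leq2\eta^{-2}\|\Lambda-z\|_{S_1}\lesssim\eta^{-7}.
\]
If instead $\eta^6<CN^{1-d}$, the trivial bound $2N/\eta$ is $O(\eta^{-C})$. By Cauchy's estimate we thus have, for all $z$,
\begin{equation}\label{mean}
\|\bar G-Z\|_{S_1}+\|\bE G^2+Z'\|_{S_1}\lesssim\eta^{-C}.
\end{equation}

\emph{The variance.} We apply the Gaussian Poincar\'e inequality twice, in the spirit of \cite{Cha}:
\begin{align*}
\Var\Tr G&\leq\sum_a|\Tr A_a\bE G^2|^2+\sum_a\Var(\Tr A_aG^2)\\
&\leq\sum_a|\Tr A_a\bE G^2|^2+\sum_{a,b}\bE\big|\Tr A_aGA_bG^2+\Tr A_aG^2A_bG\big|^2 .
\end{align*}
The last sum is $O(\eta^{-6})$ by Lemma \ref{cross}. For deterministic $R$ we have
\begin{equation}\label{lin}
\sum_a|\Tr A_aR|^2=\bE|\Tr HR|^2\lesssim\min\big(v^2\|R\|_{S_1}^2,\|R\|_\w^2\big).
\end{equation}
To see the second bound, note that by (A1) the covariance matrix of a single diagonal $(h_{i+p,i})_i$ has absolute row sums $O(1/N)$. So the $p$-th diagonal contributes $O(\mu_p(R))$ to the $L^2$ norm of $\Tr HR$.

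Since $\|Z\|\leq1/\eta$, Proposition \ref{decay} and Cauchy's estimate give $\|Z'\|_\w\lesssim\|Z'\|_*\lesssim\eta^{-C}$. Apply the first bound in \eqref{lin} to $\bE G^2+Z'$, and the second to $Z'$. With \eqref{mean}, this shows that $\bE|\Tr(G-Z)|^2\lesssim\eta^{-C}$.

The theorem follows from the Helffer-Sj\"ostrand formula, with an almost analytic extension of $\psi$ satisfying $|\bar\partial\tilde\psi|\lesssim\|\psi\|_{C^p}|\eta|^{p-1}$ for a large enough $p$.
\end{proof}

\subsection{A bound on the extreme eigenvalues}

By \cite[Corollary 2.2]{BBvH}, there is an absolute constant $C$ such that, for all $r\geq0$,
\[
\bP\big(\|H\|>\|H_\fr\|+C(v\sigma)^{1/2}(\log N)^{3/4}+Cvr\big)\leq e^{-r^2}.
\]
In view of \eqref{params}, this gives
\begin{equation}\label{noout}
\bP(\|H\|>E+N^{-c})\leq1/N .
\end{equation}

\section{Universality}

\subsection{The edge and the scaling factor}

For $\zeta>E_0$ define the strictly convex function
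\[
\Phi(\zeta)=\zeta+t\av{Z_0(\zeta)}=\zeta+t\int\frac{\nu_0(\mathrm dy)}{\zeta-y}.
\]

\begin{proposition}\label{edge}
Under the assumptions of Theorem \ref{main}, there are a constant $c_*>0$ and a point $\zeta_*\in[E_0+c_*,C]$ such that $\Phi'(\zeta_*)=0$ and $|E-\Phi(\zeta_*)|\lesssim1/N$.
\end{proposition}
\begin{proof}
Taking $R=Z_0(\zeta)$ in \eqref{lehner} and using \eqref{split}, we get
\begin{equation}\label{up}
E\leq\Phi(\zeta)+\frac{t}{N(\zeta-E_0)},\qquad\zeta>E_0 .
\end{equation}
For $x>E$ put $\zeta(x)=x-t\av{Z(x)}$. By \eqref{split}, $Z^{-1}+S_0(Z)\preceq\zeta(x)$. So $\zeta(x)\geq E_0$ by \eqref{lehner} for $Y$, and the inequality is strict because $\zeta(x)$ is strictly increasing. Lemma \ref{comp} for $Y$ gives $Z_0(\zeta(x))\preceq Z(x)$. Hence
\begin{equation}\label{down}
\Phi(\zeta(x))\leq x,\qquad x>E .
\end{equation}

Now fix a small $\delta>0$ and let $x=E+\delta$. By (A3) and Proposition \ref{decay}, $\hat B=B/\av B$ is bounded by a constant independent of $\delta$, once $N$ is large. Let $R=Z+s\hat B$ with $s\geq0$. By \eqref{Beq}, $S(\hat B)\preceq Z^{-1}\hat BZ^{-1}$. So \eqref{inv} gives $R^{-1}+S(R)\preceq x+C_1s^2$, with $C_1$ independent of $\delta$. By \eqref{split},
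\[
R^{-1}+S_0(R)\preceq\zeta(x)-ts+C_1s^2 .
\]
Take $s=t/(2C_1)$. Then \eqref{lehner} for $Y$ shows that $\zeta(x)\geq E_0+2c_*$, where $c_*=t^2/(8C_1)$.

Let $\zeta_*$ minimize $\Phi$ on $[E_0+c_*,\infty)$. It is bounded, since $\Phi(\zeta)\geq\zeta$. We have $\Phi''\gtrsim1$ on bounded sets, so \eqref{up} and \eqref{down} give
\[
|\zeta(x)-\zeta_*|^2\lesssim\Phi(\zeta(x))-\Phi(\zeta_*)\lesssim\delta+1/N .
\]
For small $\delta$ the minimizer is therefore interior. It is then a critical point, and it minimizes $\Phi$ on all of $(E_0,\infty)$. Letting $x\downarrow E$ in \eqref{down} gives $\Phi(\zeta_*)\leq E$, and \eqref{up} gives the reverse bound up to $O(1/N)$.
\end{proof}

We define the scaling factor by
\begin{equation}\label{gamma}
\gamma_N=\big(t^2\Phi''(\zeta_*)/2\big)^{-1/3}\sim1 .
\end{equation}

\subsection{Proof of the universality theorems}

We need the edge universality theorem of \cite[Section 2]{AEKS}, and only for a deformed GOE matrix $V+\sqrt tX$ with $\|V\|\lesssim1$. In this case its assumptions on the random part are automatic, and it says the following. Let $E_V$ be the right end of the support of the self-consistent density. Suppose that this density is asymptotic to $\pi^{-1}\gamma_V^{3/2}\sqrt{E_V-x}$ as $x\uparrow E_V$, with $\gamma_V\sim1$. Suppose also that the solution of the self-consistent equation is bounded for $|\mathrm{Re}\,z-E_V|\leq c$, $0<\Im z\leq1$. Then \eqref{univ} holds for $V+\sqrt tX$ with $(E_V,\gamma_V)$, and the constants depend only on the bounds just listed.

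Let $\mu_V$ be the ordinary convolution of the empirical eigenvalue distribution of $V$ with the semicircle law of variance $t/N$. Put $\Phi_V(\zeta)=\zeta+t\int(\zeta-y)^{-1}\mu_V(\mathrm dy)$.

\begin{lemma}\label{def}
Suppose that $\|V\|\lesssim1$ and that $\Phi_V'(\zeta_V)=0$ for some $\zeta_V\geq\lambda_{\max}(V)+c$. Then the hypotheses above hold, with $E_V=\Phi_V(\zeta_V)$ and $\gamma_V=(t^2\Phi_V''(\zeta_V)/2)^{-1/3}$.
\end{lemma}
\begin{proof}
We may take $V$ diagonal. The self-consistent equation is then $Z_{ii}^{-1}+tZ_{ii}/N=\zeta-V_{ii}$, with $\zeta=z-t\av Z$. So $Z_{ii}$ is the Stieltjes transform at $\zeta$ of the semicircle law of variance $t/N$ centered at $V_{ii}$. The point $\zeta=\zeta(z)$ is the unique solution of $\Phi_V(\zeta)=z$ in the upper half plane.

The function $\Phi_V$ is analytic and bounded on a disc of radius $c/2$ around $\zeta_V$, and $\Phi_V''(\zeta_V)\sim1$. Hence, in a neighborhood of $E_V$ of size $\sim1$,
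\[
\zeta(z)=\zeta_V+\big(2(z-E_V)/\Phi_V''(\zeta_V)\big)^{1/2}+O(|z-E_V|).
\]
So $Z$ is bounded there, and for $\Im z\gtrsim1$ we can use $\|Z\|\leq1/\Im z$. The density is $\Im\zeta(x)/(\pi t)$, which has the stated asymptotics. It vanishes for $x>E_V$, because $\Phi_V$ increases on $[\zeta_V,\infty)$.
\end{proof}

We also use the following observation. Suppose that \eqref{univ} holds with $(E',\gamma')$, where $N^{2/3}|E'-E|+|\gamma'-\gamma_N|\lesssim N^{-c}$. Then it holds with $(E,\gamma_N)$, for a smaller exponent. Indeed, one composes $O$ with the affine map relating the two normalizations. The resulting change on the GOE side is polynomially small, since $N^{2/3}|\hat\lambda_i-2|\leq N^{c/2}$ for $i\leq k$ with probability at least $1-1/N$ \cite{EYY}.

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $Y$ satisfies (A1), with a larger constant. Apply \eqref{noout} to $Y$. Apply also Theorem \ref{global} and Markov's inequality to smooth cutoffs of $y\mapsto(\zeta_*-y)^{-j-1}$, $j=0,1,2$. We find that, with probability $1-O(N^{-1/6})$,
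\[
\|Y\|\leq E_0+c_*/4,\qquad|\Phi_Y^{(j)}(\zeta_*)-\Phi^{(j)}(\zeta_*)|\lesssim N^{-5/6}\quad(j=0,1,2).
\]
Here $\Phi_Y$ is $\Phi_V$ with $V=Y$; the convolution in $\mu_Y$ changes these quantities only by $O(1/N)$.

On this event, $\Phi_Y''\sim1$ and $|\Phi_Y'''|\lesssim1$ near $\zeta_*$. So $\Phi_Y$ has a critical point $\zeta_Y=\zeta_*+O(N^{-5/6})$. By Proposition \ref{edge} and \eqref{gamma},
\[
|E_Y-E|+|\gamma_Y-\gamma_N|\lesssim N^{-5/6}.
\]
Condition on such a $Y$. Lemma \ref{def} and the theorem of \cite{AEKS} give \eqref{univ} with $(E_Y,\gamma_Y)$, uniformly in $Y$. By the observation above, it holds with $(E,\gamma_N)$. It remains to average over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
Assumption (A3) follows from Lemma \ref{cont} and Proposition \ref{bounded}. So it suffices to find $\gamma$ with $|\gamma_N-\gamma|\lesssim N^{-c}$.

The matrix $Y$ satisfies (A4) with the profile $\phi-t\mathbf 1_{p=q=0}$. By Lemma \ref{large}, $\nu_0$ converges weakly to a measure $\nu_\infty$. The corresponding function $\Phi_\infty$ satisfies $|\Phi-\Phi_\infty|\lesssim N^{-1/4}$ for large $|\zeta|$. The support of $\nu_\infty$ lies in $[-E_0-o(1),E_0+o(1)]$, so $\Phi-\Phi_\infty$ is analytic and bounded at distance at least $c_*/4$ from $[-E_0,E_0]$. By the two-constants theorem, it is $O(N^{-c})$ on the disc of radius $c_*/2$ around $\zeta_*$.

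Hence $\Phi_\infty$ has a critical point $\zeta_\infty=\zeta_*+O(N^{-c})$. By strict convexity, $\zeta_\infty$ does not depend on $N$. We take $\gamma=(t^2\Phi_\infty''(\zeta_\infty)/2)^{-1/3}$.
\end{proof}

\section{Failure of Universality Below the Thresholds}

Throughout this section, $e=N^{-1/2}(1,\dots,1)^\top$, and $\mathsf g$ is a standard Gaussian independent of everything else.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We use the example $H=X+\mathsf g\,ee^\top$, which also appears in \cite{BMP}. The second term adds $1/N$ to every $\xi_{ijkl}$. So (A1) holds with $d=1$, and (A4) and (A5) hold with $\phi=\mathbf 1_{p=q=0}$. By symmetry, $Z(x)=z_1ee^\top+z_0(I-ee^\top)$. Then $x\succeq S(Z)\succeq\av Z+z_1ee^\top$ gives $z_0,z_1\leq2x$, so (A3) holds.

On the event $\{\mathsf g>3\}$ we have $\lambda_1\geq e^\top He\geq3-o(1)$, while $\lambda_2,\lambda_3\to2$ by interlacing, in probability.
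\end{proof}

\subsection{A criterion for failure}

The following lemma is proved in the appendix.

\begin{lemma}\label{indep}
For every $\kappa\in(0,1)$ there is $\theta>0$ with the following property. Let $W$ be a symmetric centered Gaussian matrix with independent entries, $\bE W_{ij}^2=(1+\delta_{ij})F_{ij}$. Suppose that for some constant $C_0$ and some numbers $0<w_i\leq N^{-\kappa}$,
\begin{equation}\label{Fw}
F_{ij}\leq C_0w_iw_j,\qquad\sum_jF_{ij}w_j\leq\theta w_i .
\end{equation}
Then, with probability $1-o(1)$, the matrix $K=\diag(1+\sum_jF_{ij})-W$ is positive definite, and $|(K^{-1})_{ij}-\delta_{ij}|\leq N^{\kappa/2}\sqrt{w_iw_j}$ for all $i,j$.
\end{lemma}

\begin{corollary}\label{crit}
Let $H_0$ be a symmetric centered Gaussian matrix whose entries in an orthonormal basis $(e_i)$ are independent, with variances $(1+\delta_{ij})s_{ij}$. Let $x$ and $g_i>0$ satisfy $1/g_i+\sum_js_{ij}g_j=x$. Suppose that $F_{ij}=g_is_{ij}g_j$ and some $w$ satisfy the hypotheses of Lemma \ref{indep}. Suppose also that, for some $\delta=\delta_N>0$,
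\begin{equation}\label{gw}
g_1,g_2,g_3\sim1/\delta,\qquad\delta w_1\sum_jg_jw_j\lesssim N^\kappa .
\end{equation}
Then, with probability $1-o(1)$, for all $\vartheta\geq C\delta$ the eigenvalues of $H_0+\vartheta e_1e_1^\top$ satisfy
\begin{equation}\label{gap}
\lambda_1-x\gtrsim N^{-2\kappa}\vartheta,\qquad-C\delta\leq\lambda_3-x\leq\lambda_2-x<0 .
\end{equation}
\end{corollary}
\begin{proof}
Let $\Gamma=\diag(\sqrt{g_i})$ and $W=\Gamma H_0\Gamma$. Then $K=\Gamma(x-H_0)\Gamma$. By Lemma \ref{indep}, $R=(x-H_0)^{-1}$ is positive definite, and the eigenvalues of its top left $3\times3$ block are $\sim1/\delta$. So the three largest eigenvalues of $H_0$ lie in $[x-C\delta,x)$. Interlacing gives the claim on $\lambda_2$ and $\lambda_3$.

For $y=Re_1$ we have $y^\top(H_0+\vartheta e_1e_1^\top-x)y=\vartheta R_{11}^2-R_{11}\gtrsim\vartheta\delta^{-2}$. On the other hand, $\|y\|^2=g_1\sum_jg_j(K^{-1})_{1j}^2\lesssim N^{2\kappa}\delta^{-2}$ by \eqref{gw}. This gives the claim on $\lambda_1$.
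\end{proof}

Both of the remaining examples use the same scales. Given $0<\kappa\leq1/10$, take $\theta$ from Lemma \ref{indep}, and then a small constant $\epsilon>0$ with $\epsilon^\kappa\leq1/2$. Put
\[
\ell_r=\epsilon^r,\qquad b_r=\ell_r^{1/2-\kappa},\qquad m=\max\{r:N\ell_r\geq N^{2\kappa}\},\qquad\delta=b_m\lesssim N^{-1/2+2\kappa}.
\]
If \eqref{gap} holds with $\vartheta\gtrsim N^{-1/2+5\kappa}$, then
\begin{equation}\label{ratio}
(\lambda_1-\lambda_2)/(\lambda_2-\lambda_3)\gtrsim N^\kappa .
\end{equation}
Fix a smooth even $\chi:\bR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We write $C_{\rm abs}$ for absolute constants, which in particular do not depend on $\epsilon$.

\subsection{A translation invariant example for \texorpdfstring{$d<2$}{d<2}}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We may assume $1<d<2$. Take $\kappa=(2-d)/10$. On $\bT=[-1/2,1/2)$ let $\chi_0=1$, and $\chi_r(u)=\chi(u/\ell_r)$ for $r\geq1$. Define
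\[
\varphi_m(u,u')=\epsilon+\sum_{r=0}^{m-1}\ell_r^{-2\kappa}\big[\chi_{r+1}(u)\chi_r(u')+\chi_r(u)\chi_{r+1}(u')\big].
\]
Use the real orthonormal basis $e_a(j)=N^{-1/2}(\cos+\sin)(2\pi aj/N)$, $a\in\bZ/N\bZ$, in which $e_0=e$. Let $H_0$ have independent entries in this basis, with $s_{ab}=\varphi_m(a/N,b/N)/N$. Put
\[
H=H_0+\mathsf gN^{(1-d)/2}ee^\top .
\]

\emph{The assumptions.} Since $\varphi_m\geq\epsilon$, (A2) holds with $t=\epsilon$. Since $\varphi_m$ is even in each variable,
\[
\xi_{ijkl}=\phi_N(k-i,l-j)+\phi_N(l-i,k-j)+N^{-d},
\]
where $\phi_N$ is the $N$-periodization of the Fourier coefficients of $\varphi_m$. The $r$-th summand of $\varphi_m$ has Fourier coefficients $O(\ell_r^{2-2\kappa}(1+\ell_r|p|+\ell_r|q|)^{-4})$. Summing over $r$ gives decay of order $2-2\kappa\geq d$. Periodization contributes $O(N^{-2+2\kappa})$, and the summands with $r\geq m$ would contribute $O(\ell_m^{2-2\kappa})=O(1/N)$. So (A1) holds. Assumption (A4) holds with $\phi$ given by the Fourier coefficients of $\varphi_\infty$, even with $N^{-1}$ in place of $N^{-1/2}$.

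\emph{The solution.} We have $s_{0b}\geq s_{ab}$ for all $a,b$. By Brouwer's theorem there are $f_a\geq\delta$ with $f_a=\delta+\sum_b(s_{0b}-s_{ab})/f_b$. Then $g_a=1/f_a$ solves the equation in Corollary \ref{crit}, with $x=\delta+\sum_bs_{0b}g_b$. By the form of $\varphi_m$,
\[
f_a=\delta+\sum_{r=1}^my_r\big(1-\chi_r(a/N)\big),\qquad y_{r+1}\geq\frac{\ell_r^{-2\kappa}}N\sum_b\chi_r(b/N)g_b\quad(0\leq r<m).
\]
Put $Y_r=\delta+\sum_{r'>r}y_{r'}$. There are at least $N\ell_r$ indices with $|b|\leq N\ell_r$, and $f_b\leq Y_r$ for each of them. So $Y_r\geq y_{r+1}\geq b_r^2/Y_r$ for $r<m$. Hence $Y_r\geq b_r$ for all $r\leq m$.

Call $r(a)=\max\{r\leq m:\chi_r(a/N)>0\}$ the level of $a$. At most $5N\ell_r$ indices have level $r$, and they satisfy $f_a\geq Y_r\geq b_r$. So, with $w_a=(N\ell_{r(a)})^{-1/2}\leq N^{-\kappa}$,
\[
g_a\leq\sqrt N\,w_a\ell_{r(a)}^\kappa,\qquad\sum_{a:\,r(a)=r}w_a^2\leq5,\qquad g_0=g_{\pm1}=1/\delta .
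\]

\emph{The criterion.} Let $a$ and $b$ have levels $r\leq r'$. Only summands of index at most $r$ contribute to $s_{ab}$, and only those of index at most $r-1$ if $r=r'$. Therefore
\[
F_{ab}\leq Ns_{ab}\,\ell_r^\kappa\ell_{r'}^\kappa\,w_aw_b\leq C_{\rm abs}\,\epsilon^{\kappa\max(1,r'-r)}w_aw_b .
\]
Summing over levels gives $\sum_bF_{ab}w_b\leq C_{\rm abs}\epsilon^\kappa w_a$. So \eqref{Fw} holds for small $\epsilon$. Also $\sum_bg_bw_b\lesssim\sqrt N$ and $\delta w_0\sqrt N=\ell_m^{-\kappa}\leq N^\kappa$. Thus \eqref{gw} holds, with $0,1,-1$ in the role of $1,2,3$.

Since $(1-d)/2=-1/2+5\kappa$, we obtain \eqref{ratio} with probability at least $\bP(\mathsf g\geq1)-o(1)$.
\end{proof}

\subsection{An example with a varying profile for \texorpdfstring{$d<3$}{d<3}}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We may assume $2<d<3$. Choose $\kappa$ so small that $d(\frac14+\kappa)\leq\frac34$ and $(d-1)(\frac14+\kappa)\leq\frac12-5\kappa$. Put
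\[
\sigma_r=\ell_r^{3/4-\kappa},\qquad\upsilon_r=\ell_r^{1/4+\kappa},\qquad L=N^{1/4+\kappa},\qquad\vartheta=L^{1-d}\geq N^{-1/2+5\kappa}.
\]
Represent indices in $(-N/2,N/2]$. For $1\leq r\leq m$ let $D_r=\diag(\chi(i/(N\sigma_r)))$, and let $\Pi_r$ be the circulant matrix with eigenvalues $\chi(a/(N\upsilon_r))$. Then $P_r=D_r\Pi_rD_r$ satisfies $0\preceq P_r\preceq I$ and $\Tr P_r\leq25N\ell_r$.

Let $y_1,y_2,y_3$ be the orthonormal vectors $y_j(i)\propto\chi(i/L-5j)$. Both $N\sigma_m/L$ and $L\upsilon_m$ are at least a positive power of $N$. Since $\chi$ is smooth, $\|P_ry_j-y_j\|\leq N^{-2}$ for all $r$ and $j$. Define
\[
A=\epsilon^\kappa I+\sum_{r=1}^mb_{r-1}P_r+\vartheta y_1y_1^\top,\qquad H=A^{1/2}XA^{1/2}.
\]

\emph{The assumptions.} Since $A\succeq\epsilon^\kappa$, (A2) holds. We have $\xi_{ijkl}=A_{ik}A_{jl}+A_{il}A_{jk}$. As $b_{r-1}\upsilon_r\sim\ell_r^{3/4}\leq\upsilon_r^d$, we get $|A_{i,i+p}|\lesssim(1+|p|)^{-d}$, and (A1) follows. Let
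\[
\beta(s,p)=\epsilon^\kappa\mathbf 1_{p=0}+\sum_{r\geq1}b_{r-1}\chi(s/\sigma_r)^2\upsilon_r\hat\chi(\upsilon_rp),
\]
where $\hat\chi$ is the Fourier transform of $\chi$. This function is $O((1+|p|)^{-d})$. It is uniformly Lipschitz in $s$, because $b_{r-1}\upsilon_r/\sigma_r\sim\ell_r^\kappa$ is summable.

In comparing $A_{i,i+p}$ with $\beta(i/N,p)$, shifting the argument of the right factor $D_r$ costs $O(\sum_{r\leq m}b_r/(N\sigma_r))$. The terms with $r>m$ cost $O(\ell_m^{3/4})$, periodization costs $O(N^{-d})$, and the rank one term costs $O(L^{-d})$. All of these are $O(N^{-1/2})$. So (A4) holds with $\phi(s,s',p,q)=\beta(s,p)\beta(s',q)$.

\emph{The solution.} Let $a_1\geq a_2\geq\dots$ be the eigenvalues of $A$, and let $a_*=\epsilon^\kappa+\sum_{r=1}^mb_{r-1}\in[1,3]$. Testing on the vectors $y_j$ and interlacing give
\[
a_1-a_*\sim\vartheta,\qquad a_*-1/N\leq a_3\leq a_2\leq a_* .
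\]
Apart from the rank one term, $a_*-A\succeq b_{r-1}(I-P_r)$. So at most $C_{\rm abs}N\ell_r$ eigenvalues exceed $a_*-b_{r-1}/2$.

Put $a_i'=\min(a_i,a_*)$ and $q_i=a_i'/(a_*+\delta-a_i')$, and let brackets denote averages over $i$. Then $\av q\geq\epsilon^\kappa/4$. Grouping the indices by the size of $a_*-a_i'$, we find
\[
\av{q^2}\leq4\av{(a')^2}+C_{\rm abs}\sum_{r\geq1}\ell_r/b_r^2\leq C_{\rm abs}\epsilon^{2\kappa}.
\]
In the eigenbasis of $A$ we have $H=QH_0Q$. Here $Q=\diag(\sqrt{a_1/a_*},1,\dots,1)$, and $H_0$ has independent entries with $s_{ij}=a_i'a_j'/N$. The equation in Corollary \ref{crit} is solved by
\[
g_i=\frac{q_i}{a_i'\sqrt{\av q}},\qquad x=\sqrt{\av q}\,(a_*+\delta)\sim1 .
\]

\emph{The criterion.} Let $w_i=q_i/\sqrt N\leq3/(\delta\sqrt N)\leq N^{-\kappa}$. Then $F_{ij}=w_iw_j/\av q$, and $\sum_jF_{ij}w_j=w_i\av{q^2}/\av q\leq C_{\rm abs}\epsilon^\kappa w_i$. So \eqref{Fw} holds for small $\epsilon$. Condition \eqref{gw} holds because $\sum_jg_jw_j\lesssim\sqrt N$ and $\delta w_1\lesssim N^{-1/2}$. Finally,
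\[
H-x=Q\big(H_0+\vartheta'e_1e_1^\top-x\big)Q,\qquad\vartheta'=x(1-a_*/a_1)\sim\vartheta .
\]
By the min-max principle, this congruence multiplies each eigenvalue by a factor in $[1,\|Q\|^2]\subset[1,2]$. So $H$ satisfies \eqref{gap}, and hence \eqref{ratio}, with probability $1-o(1)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{indep}}

Take $p=\lceil6/\kappa\rceil$ and $\theta=1/(16p)$. In this appendix $\|\cdot\|_p$ is the $L^p$ norm of a random variable. For a set $J$ of indices, let $K_J$ be the principal submatrix, $G^J=K_J^{-1}$, and
\[
\Omega_J=\{K_J\succ0\text{ and }G^J_{ii}\leq2\text{ for all }i\in J\}.
\]
For $j\notin J$ put $J'=J\cup\{j\}$, $y=G^JW_{Jj}$ and $\Delta=K_{jj}-W_{jJ}G^JW_{Jj}$. By the Schur complement formula, $K_{J'}\succ0$ if and only if $K_J\succ0$ and $\Delta>0$. In that case, for $i\in J$,
\begin{equation}\label{schur}
G^{J'}_{jj}=1/\Delta,\qquad G^{J'}_{ij}=y_i/\Delta,\qquad G^{J'}_{ii}=G^J_{ii}+y_i^2/\Delta .
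\end{equation}
In particular $\Omega_{J'}\subset\Omega_J$. The three maxima $\Lambda_1,\Lambda_2,\Lambda_3$ defined below are finite, since the entries of $G^J$ are bounded by $2$ on $\Omega_J$.

\emph{Off-diagonal entries.} Let $\Lambda_1$ be the maximum of $\|1_{\Omega_J}G^J_{il}\|_{2p}^2/(w_iw_l)$ over all $J$ and all $i\neq l$ in $J$. Given $K_J$, the variable $y_i$ is centered Gaussian with variance $\sum_l(G^J_{il})^2F_{lj}$. So \eqref{Fw} gives
\begin{equation}\label{ybd}
\|1_{\Omega_J}y_i\|_{2p}^2\leq2p(4C_0+\theta\Lambda_1)w_iw_j .
\end{equation}
By \eqref{schur}, $\Lambda_1\leq8p(4C_0+\theta\Lambda_1)$. Hence $\Lambda_1\lesssim1$.

\emph{Diagonal entries, upper bound.} By the definition of $K$,
\begin{equation}\label{piv}
1-\Delta=\sum_{l\in J}F_{jl}(G^J_{ll}-1)-\sum_{l\notin J}F_{jl}+\varepsilon .
\end{equation}
Here $\varepsilon$ is $W_{jj}$ plus the quadratic form $W_{jJ}G^JW_{Jj}$, centered conditionally on $K_J$. Gaussian hypercontractivity, \eqref{Fw} and the previous step give
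\[
\|1_{\Omega_J}\varepsilon\|_p^2\lesssim F_{jj}+\sum_{l,l'\in J}F_{jl}F_{jl'}\|1_{\Omega_J}G^J_{ll'}\|_p^2\lesssim w_j^2 .
\]
Let $\Lambda_2$ be the maximum of $\|1_{\Omega_J}(G^J_{ll}-1)_+\|_p/w_l$ over all $J$ and $l\in J$. By \eqref{piv},
\begin{equation}\label{pivbd}
\|1_{\Omega_J}(1-\Delta)_+\|_p\leq(\theta\Lambda_2+C)w_j .
\end{equation}
Since $G^{J'}_{jj}-1=G^{J'}_{jj}(1-\Delta)$, we get $\Lambda_2\leq2(\theta\Lambda_2+C)$. Hence $\Lambda_2\lesssim1$.

\emph{Positivity.} Add the indices one at a time, starting from the empty set. Apply Markov's inequality with the bound on $\Lambda_2$, \eqref{ybd} and \eqref{pivbd}. Outside an event of probability $O(N^{2-\kappa p})$, the following holds at every stage $J$. If $\Omega_J$ occurs, then $\Delta\geq1/2$, and $G^J_{ii}\leq3/2$ and $y_i^2\leq1/4$ for all $i\in J$. By \eqref{schur}, $\Omega_{J'}$ then occurs. So the event $\Omega$ for the full index set has probability $1-o(1)$.

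\emph{Diagonal entries, two-sided bound.} Let $G=K^{-1}$ and $\Lambda_3=\max_l\|1_\Omega(G_{ll}-1)\|_p/w_l$. Let $J$ consist of all indices except $j$. By \eqref{schur} and \eqref{ybd}, $\|1_\Omega(G^J_{ll}-G_{ll})\|_p\lesssim w_l$. In \eqref{piv} the second sum is now $F_{jj}\lesssim w_j$. Therefore $\Lambda_3\leq2(\theta\Lambda_3+C)$, and $\Lambda_3\lesssim1$.

We have shown that $\|1_\Omega(G_{ij}-\delta_{ij})\|_p\lesssim\sqrt{w_iw_j}$ for all $i,j$. Markov's inequality and a union bound finish the proof, since $N^{2-\kappa p/2}\to0$. \qed

\end{document}
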